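\documentclass[preprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\KK}{\mathcal K}
\newcommand{\sm}[1]{[\![#1]\!]}

\begin{document}

\title{Dyson--Schwinger approach to spin models with exponentially small error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed Dyson--Schwinger equation for the nearest-neighbor $O(N)$ model, which includes the Ising, XY and Heisenberg models, and use it to bound the error of a 1PI approximation. In $d$ dimensions, the inverse Green function truncated below order $M$ in the coupling becomes gapless at a temperature within relative distance $(CM/d)^{M/2}$ of the transition, for all $2\le M\le d/C$. Above this window correlations decay exponentially, and the truncation gives the inverse Green function to the same accuracy. Below it there is long-range order. The best order has error at most $e^{-cd}$. As a consequence, the $1/d$ expansion of the critical temperature obeys the Borel-type remainder bound $C^nn!/(2d)^n$ for every $N$. The constants depend only on $N$, and the bounds are informative in high dimensions.
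\end{abstract}

\maketitle

\section{Introduction}

The critical temperature of a lattice spin model is known exactly in very few cases, the square-lattice Ising model being the main one \cite{onsager}. In higher dimensions, and for spins with continuous symmetry, one relies on simulations, series and self-consistent approximations. These often agree well with each other, but they seldom come with a bound on their error.

Mean-field theory gives $T_c=2d$ on the hypercubic lattice. It was improved by the Bethe--Peierls--Weiss (BPW) method \cite{bethe}, the self-consistent correlated field (SCCF) \cite{wysin}, the screened magnetic field (SMF) \cite{zhuravlev} and lattice renormalization schemes \cite{machado}. Liu \emph{et al.}\ \cite{liu} truncated the one-particle irreducible (1PI) and 2PI equations at the leading fluctuation correction, and located $T_c$ where the Green function becomes gapless. They proposed that the approach is systematic and extends to continuous symmetry, but gave no error estimate. Fisher and Gaunt \cite{fg} and Gerber and Fisher \cite{gf} expanded $T_c$ formally in $1/d$. Butera and Pernici \cite{bp} reached twelfth order for the Ising model, and noted that the asymptotic character of such series had been established only for the spherical model. The classical rigorous bounds \cite{fisher,fss,simon} agree with each other only in the first one or two terms, and Qiu \cite{qiu} recently sharpened them for the Ising model in $d=3$. For the self-avoiding walk, Kesten \cite{kesten} introduced finite-memory estimates, Hara and Slade \cite{hs} proved the expansion to all orders, and Graham \cite{graham} proved factorial remainder bounds. Graham's theorem is the closest earlier result. We know of no published analog for a spin model with finite $N$.

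In this work we prove that a 1PI scheme is systematic for every $N\ge1$, with an explicit dependence of the error on the order. We truncate the expansion of the inverse Green function below order $M$ in $\beta$, and look for the point where it becomes gapless. This point lies within relative distance $(CM/d)^{M/2}$ of the transition, whether the transition is defined by the susceptibility or by long-range order. It follows that
\begin{equation}\label{eq:borel}
\Big|\frac{T_c}{2d}-\sum_{j<n}\frac{t_j}{(2d)^j}\Big|\le\frac{C^n\,n!}{(2d)^n}\qquad\text{for all $n\ge1$ and all $d$},
\end{equation}
so the series determines $T_c$ to accuracy $e^{-cd}$. The proof uses neither the lace expansion nor the second Griffiths inequality. We construct an approximate solution of the Dyson--Schwinger (DS) equation and test it against the exact one in both phases.

The closed DS equation is derived in Sec.~\ref{sec:ds} and truncated in Sec.~\ref{sec:1pi}. Sections~\ref{sec:sym} and \ref{sec:brk} treat the symmetric and the broken phase. Section~\ref{sec:res} collects the results, and Sec.~\ref{sec:con} concludes.

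\section{\label{sec:ds}Dyson--Schwinger formalism}

Take the torus $(\mathbb Z/L\mathbb Z)^d$ with $L\ge10d$ even. The spins $\phi_x\in\mathbb R^N$ satisfy $\phi_x^2=N$, and the Gibbs weight is
\begin{equation}
\exp\Big(\beta\sum_{\langle xy\rangle}\phi_x\cdot\phi_y+h\sum_x\phi_x^1\Big),\qquad \beta=1/T,\quad 0\le h\le1 .
\end{equation}
We put $b=2d\beta$. The letters $C,c$ denote positive constants that depend only on $N$, and distances are graph distances. At $h=0$ let $G(k)$ be the Fourier transform of $\langle\phi^1_0\phi^1_x\rangle$, and put $\chi=G(0)$ and $q_L=\chi/L^d$. Long-range order means $\liminf_Lq_L>0$.

Let $D$ be the transition matrix of the simple random walk, and $p_j=\max_yD^j(0,y)$, which is nonincreasing in $j$. The steps of a closed walk can be paired into opposite steps, so $p_{2l}=D^{2l}(0,0)\le(l/2d)^l$ for $2l<L$. Hence
\begin{equation}\label{eq:ret}
\sum_{j=1}^{d}j\,b^jp_j\le C/d\qquad(0\le b\le1+2/d).
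\end{equation}

The one external result needed for the main theorem is the infrared bound \cite{fss}: at $h=0$ and $k\ne0$,
\begin{equation}\label{eq:ir}
G(k)\le\frac1{b\,[1-D(k)]},\qquad D(k)=\frac1d\sum_i\cos k_i .
\end{equation}
Let $\int$ denote the average over the Brillouin zone. The integral $\int(1-D)^{-2}$ is finite for $d=5$ and decreases with $d$ by Jensen's inequality. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:irtail}
\int\frac{|D|^j}{1-D}\le C(j/d)^{j/2}\qquad(d\ge5).
\end{equation}
In particular $\int(1-D)^{-1}=1+1/2d+O(d^{-2})$. With the sum rule $\langle(\phi^1_0)^2\rangle=1$, this shows that for large $d$ there is long-range order whenever $b\ge1+1/d$. We therefore assume $0\le b\le1+2/d$, except where $b$ is complex.

We use the random-walk representation of Brydges, Fr\"ohlich and Spencer \cite{bfs} in a discrete form. Define single-site measures
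\begin{equation}
w_0=\delta(N-\phi^2),\qquad w_j=\frac{(N-\phi^2)_+^{\,j-1}}{2^j(j-1)!}\quad(j\ge1).
\end{equation}
They satisfy $\partial w_{j+1}/\partial\phi^a=-\phi^aw_j$ and $(N-\phi^2)w_j=2j\,w_{j+1}$. A \emph{background} $n$ assigns an integer $n_x\ge0$ to each site. Let $Z_n$ and $\langle\cdot\rangle_n$ refer to the model with the measure $w_{n_x}$ at $x$, so that $n=0$ is the original model. We write $n+x$ for $n$ raised by one at $x$, and $n+\omega$ for $n$ raised once for each visit of a walk $\omega$. Put $\rho_n(x)=Z_{n+x}/Z_n$. Integration by parts gives the DS equation
\begin{equation}\label{eq:ds}
\langle\phi_x^aO\rangle_n=\rho_n(x)\Big\langle\frac{\partial O}{\partial\phi_x^a}+\Big(h\delta_{a1}+\beta\sum_{y\sim x}\phi^a_y\Big)O\Big\rangle_{n+x}.
\end{equation}
Take $O=\phi^a_x$, sum over $a$, and use $N=\langle\phi_x^2\rangle_n+2n_x\rho_n(x)$. This gives the gap equation
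\begin{equation}\label{eq:gap}
\frac1{\rho_n(x)}=1+\frac{2n_x}N+A(n+x,x),\qquad
A(n,x)=\frac1N\Big\langle h\phi_x^1+\beta\sum_{y\sim x}\phi_x\cdot\phi_y\Big\rangle_n .
\end{equation}
Expanding the Gibbs weight shows that all moments of the spins are nonnegative. Thus $0\le A\le b+h$ and $\rho_n(x)\le(1+2n_x/N)^{-1}\le1$. In particular, \emph{$Z_n$ is nonincreasing in $n$}.

Iterating Eq.~\eqref{eq:ds} produces sums over walks. They converge on the torus, because the bound on $\rho$ makes the weight of a $j$-step walk decay faster than any exponential. We obtain
\begin{gather}
m_n(x)\equiv\langle\phi^1_x\rangle_n=h\sum_zG_n(x,z),\qquad
\langle\phi_x\cdot\phi_y\rangle_n=NG_n(x,y)+\mu_n(x,y),\label{eq:walk}\\
G_n(x,y)=\sum_{\omega:x\to y}\beta^{|\omega|}\frac{Z_{n+\omega}}{Z_n},\qquad
\mu_n(x,y)=h^2\sum_{\omega,\omega'}\beta^{|\omega|+|\omega'|}\frac{Z_{n+\omega+\omega'}}{Z_n}.
\end{gather}
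In $\mu_n$ the two walks start at $x$ and $y$ and end anywhere. Note that $G_n\le1$. For $N\ge2$, $G_n$ is the transverse correlation, and the first relation in Eq.~\eqref{eq:walk} is the Ward identity.

Call $\sigma=(n,x)$ a \emph{state}, and define
\begin{equation}
(P\psi)(n,x)=\beta\sum_{y\sim x}\rho_n(y)\,\psi(n+y,y),\qquad X=\sum_{j\ge0}P^j1,\qquad\bar X=\sup_\sigma X(\sigma).
\end{equation}
Thus $\bar X$ is the worst susceptibility over all backgrounds. It is finite on the torus, since $G_n\le1$. With $\delta_x$ the indicator that the position is $x$, Eq.~\eqref{eq:walk} gives
\begin{equation}\label{eq:A}
A(\sigma)=\sum_{j\ge1}(P^j\delta_x)(\sigma)+\nu(\sigma),\qquad
\nu(n,x)=\frac1N\Big[hm_n(x)+\beta\sum_{y\sim x}\mu_n(y,x)\Big].
\end{equation}
Equations \eqref{eq:gap} and \eqref{eq:A} form an exact closed equation for $\rho$. Since $m_n\le\sqrt N$ and $\mu_n(y,x)\le\sqrt N\,m_n(y)$, we also have
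\begin{equation}\label{eq:nu}
0\le\nu(n,x)\le hX(n,x)=h+\beta\sum_{y\sim x}m_n(y)\le C .
\end{equation}

\section{\label{sec:1pi}1PI formalism}

Fix a positive multiple $R$ of $128$, and put $\theta=(R/d)^{1/2}$. We assume $\theta\le\theta_0$. The small constant $\theta_0(N)$ is chosen last, and no other constant depends on it. In particular $b^{R+1}\le2$ and $p_R\le\theta^R$. Taylor series are in $\beta$ at $h=0$, and $[\,\cdot\,]_R$ denotes the Taylor polynomial through order $R$.

\subsection{Truncated gap equation}

Let $P_r$ be $P$ with $\rho$ replaced by $r$, and consider
\begin{equation}\label{eq:trunc}
\frac1{r_n(x)}=1+\frac{2n_x}N+\sum_{j=1}^R(P_r^j\delta_x)(n+x,x).
\end{equation}
Let $b$ be complex with $|b|\le B=\kappa/\theta$, where $\kappa$ is a small constant. If $\sup|r|\le3/2$, the loops of length $2l\le R$ contribute at most $(3B/2)^{2l}p_{2l}\le(9\kappa^2/16)^l$. Equation \eqref{eq:trunc} is therefore a contraction on this ball. Its solution is analytic in $|b|\le B$. Its Taylor coefficients through order $R$ are those of $\rho$, since both obey the same recursion. For real $b$, iteration from $r=1$ and Eq.~\eqref{eq:ret} give
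\begin{equation}\label{eq:rb}
0\le\frac1{r_n(x)}-1-\frac{2n_x}N\le\frac Cd .
\end{equation}

\subsection{Expansion coefficients}

Let $P_k$ be $P$ with the phase $e^{ik\cdot(y-x)}$ on each step, and put $g=\sum_jP_k^j1$. Let $\sigma_0$ be the state at the origin whose background is a single visit to the origin. Then $G(k)=\rho_0(0)g(\sigma_0)$. The 1PI vertex $\Gamma(k)=1/G(k)$ and the function $f=\Gamma(k)g$ satisfy
\begin{equation}\label{eq:f}
f=\Gamma(k)+P_kf,\qquad\rho_0(0)f(\sigma_0)=1 .
\end{equation}
Denote their Taylor coefficients by $\Gamma_a$ and $f_a$. We have $\Gamma_0=f_0=1$ and $\Gamma_1=-2dD(k)$. By the recursion for $\rho$, the coefficient $f_a(n,x)$ depends only on the values of $n$ within distance $a$ of $x$. For $a\le R$, $\Gamma_a$ is the same as on the infinite lattice.

Suppose that $n$ is supported in the sublattice through $x$ spanned by a set $I$ of at most $R$ axes. We claim that
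\begin{equation}\label{eq:coef}
|f_a(n,x)|\le2(CRd)^{a/2}\quad(a\le R),\qquad|\Gamma_a(k)|\le2(CRd)^{a/2}\quad(2\le a\le R).
\end{equation}
To prove this, give each axis its own coupling $\beta_i$.

First let $\beta_i=\beta$ on a set of $J$ axes and $\beta_i=0$ on the others, with $\beta$ complex and $|\beta|\le1/16J$. The untruncated gap equation is then a contraction on $\sup|\rho|\le3/2$, because all $j$-step walks together weigh at most $(3/16)^j$. It gives $|g-1|\le3/13$ and $|1/\rho_0-1|\le1/20$. Hence $|f|,|\Gamma|\le2$, and by Cauchy's estimate their coefficients of order $a$ are at most $2(16J)^a$.

Next take $i\notin I$. As $L$ is even, $Z_n$ is even in $\beta_i$. At $\beta_i=0$ the layers perpendicular to axis $i$ decouple, and a walk that takes one step along this axis continues in a layer with empty background. So, as in Ref.~\cite{ls},
\begin{equation}
\partial_{\beta_i}g=2\cos k_i\,g\,G(k),\qquad\partial_{\beta_i}G(k)=2\cos k_i\,G(k)^2\qquad(\beta_i=0).
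\end{equation}
Thus $\partial_{\beta_i}f=0$ and $\partial_{\beta_i}\Gamma=-2\cos k_i$ at $\beta_i=0$. Every monomial of $f_a$ therefore contains at most $l=\lfloor a/2\rfloor$ different variables $\beta_i$ with $i\notin I$. The same holds for $\Gamma_a$ with $a\ge2$ and $I=\emptyset$. For the Ising susceptibility this degree bound was used in Ref.~\cite{bp} to compute series by interpolation in $d$.

Finally, set $\beta_i=1$ on $I$ and on $z$ randomly chosen other axes, and $\beta_i=0$ on the rest. The average $\pi(z)$ of $f_a$ is a polynomial in $z$ of degree at most $l$, and $\pi(d-|I|)$ is the coefficient we want. By the first step, $|\pi(z)|\le2(32R)^a$ for $z=0,\dots,R$. For $l=0$ we are done. Otherwise use Lagrange's formula with $l+1$ nodes at spacing $\lfloor R/l\rfloor\ge R/2l$. For every complex $z$,
\begin{equation}\label{eq:lag}
|\pi(z)|\le2(32R)^a\,\frac{[2(|z|+R)]^l}{l!\,\lfloor R/l\rfloor^{l}}\le2(32R)^a\Big[\frac{4e(|z|+R)}R\Big]^l .
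\end{equation}
The same argument applies to $\Gamma_a$, which proves Eq.~\eqref{eq:coef}. At $k=0$ all axes are equivalent. So $\Gamma_a(0)$ is a polynomial in $d$ of degree at most $a/2$, and its bound holds for any integer $R\ge a$ and any complex $|d|\ge R$.

In terms of $b$, the order-$a$ terms are at most $2(C_0\theta|b|)^a$. We fix $\kappa$ so that also $C_0\kappa\le1/2$.

\subsection{Trial solution}

A walk $\omega=(\omega_0,\dots,\omega_j)$ defines a state whose background $n(\omega)$ counts its visits and whose position is $x=\omega_j$. The operators above act on functions of walks by appending a step, which we write as $\omega y$. Let $F(\omega)$ be $[f]_R$ evaluated in the state defined by the last $R$ sites of $\omega$, or by all its sites if there are fewer. Put $\gamma(k)=[\Gamma(k)]_R$ and $\gamma=\gamma(0)$. By Eq.~\eqref{eq:coef}, $|F|\le4$ for $|b|\le B$, and
\begin{equation}\label{eq:F}
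|F-1|\le C\theta,\qquad|\gamma(k)-1+bD(k)|\le C\theta^2\qquad(|b|\le4).
\end{equation}
Define the residual
\begin{equation}\label{eq:E}
E(\omega)=F(\omega)-\gamma(k)-\beta\sum_{y\sim x}e^{ik\cdot(y-x)}\,r_{n(\omega)}(y)F(\omega y).
\end{equation}
It is analytic in $|b|\le B$, where $|E|\le CB$, and $|E|\le C$ in our range of real $b$.

Call $\omega$ \emph{good} if every $\omega_i$ with $i\le j-R+1$ is at distance greater than $R/4$ from $\omega_j$. For a good walk, the forgotten sites do not affect Eq.~\eqref{eq:E} through order $R/4$. By Eq.~\eqref{eq:f}, $E$ vanishes through that order, and the Schwarz lemma gives $|E|\le CB(2/B)^{R/4+1}$. Thus, for a large constant $C_1$,
\begin{equation}\label{eq:delta}
|E(\omega)|\le\delta\equiv(C_1\theta)^{R/4}\quad\text{for good }\omega,\qquad|r_0(0)F(\sigma_0)-1|\le\delta .
\end{equation}
The second bound follows in the same way from the second identity in Eq.~\eqref{eq:f}. Note that $\theta^R\le\delta$.

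Bad walks are rare. Consider the chance that $R-1$ steps of a simple random walk end within distance $R/4$ of a given site $z$. It vanishes unless $z$ differs from the starting point in at most $5R/4$ coordinates. Call a step fresh if its axis is none of these and has not been used before. Given the past, a step fails to be fresh with probability at most $9\theta^2/4$. If fewer than $R/4$ steps fail, the endpoint differs from $z$ in more than $R/2$ coordinates. The chance is therefore at most $2^R(9\theta^2/4)^{R/4}\le\delta$.

Now let a walk start from one site, with weights taken in any additional background. Split it $R-1$ steps before its end. If the first part has $i$ steps, it offers $i+1$ sites $z$, and the second part weighs at most twice its random-walk probability. Since $\sum_i(i+1)P^i1=\sum_iP^iX\le\bar X^2$, we get
\begin{equation}\label{eq:sumE}
\sum_{j\ge0}P^j|E|\le C\delta\bar X^2 .
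\end{equation}

\subsection{Comparison with the exact equation}

Fix a background $v$ with support $\tau$, possibly empty. Consider states $(n,x)$ with $x\notin\tau$ and $n=0$ on $\tau$. Let $Q$ be the operator $P$ with weights $\rho_{v+n}$ and with steps into $\tau$ forbidden. Let $Q_r$ be the same operator with weights $r_n$. Define
\begin{equation}
\Delta(n+x,x)=\Big|\frac1{\rho_{v+n}(x)}-\frac1{r_n(x)}\Big| .
\end{equation}
This function is bounded, and $|\rho_{v+n}(x)-r_n(x)|\le\rho_{v+n}(x)\Delta(n+x,x)$.

Subtract Eq.~\eqref{eq:trunc} from Eq.~\eqref{eq:gap}, and use $Q^j-Q_r^j=\sum_{i=1}^jQ^{i-1}(Q-Q_r)Q_r^{j-i}$. This gives
\begin{equation}\label{eq:Delta}
\Delta\le S+Y+\KK\Delta,\qquad
(\KK\psi)(n,x)=\sum_{j=1}^R\sum_{i=1}^jb^{j-i}\,Q^i\big[\psi\,D^{j-i}(\cdot,x)\big](n,x).
\end{equation}
Here $Y$ is the total weight, in both equations, of the loops of length at most $R$ that meet $\tau$. The source $S$ consists of the long loops and $\nu$, evaluated in the background $v+n$:
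\begin{equation}\label{eq:S}
S=\sum_{j>R}P^j\delta_x+\nu\le2\theta^R\bar X+hX .
\end{equation}
The bound uses $P^R\delta_x\le b^Rp_R$ and Eq.~\eqref{eq:nu}.

By Eq.~\eqref{eq:ret}, $\KK1\le C/d$. Hence $\Delta\le\sum_{l\ge0}\KK^l(S+Y)$. We also need
\begin{equation}\label{eq:K}
\KK\psi\le C\theta^2\psi\qquad\text{for}\quad\psi=\sum_{l\ge0}\lambda^lQ^l\eta,\quad1-\frac1R\le\lambda\le1,
\end{equation}
where $\eta\ge0$ depends only on the position. Indeed $Q^i\psi\le\lambda^{-i}\psi\le4\psi$ for $i\le R$, so the terms with $i<j$ give at most $(C/d)R\psi$. In a term with $i=j$ the walk first makes a loop. Deleting that loop from the background can only increase $Z$, so the term is at most $b^jp_j\psi$. This proves Eq.~\eqref{eq:K}. There are three applications.

(a) Let $\tau=\emptyset$. Then $Y=0$, and Eq.~\eqref{eq:K} with $\psi=X$ gives
\begin{equation}\label{eq:a}
\Delta\le C\theta^R\bar X+2hX .
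\end{equation}

(b) Let $h=0$ and $\bar X\le\delta^{-1/4}$. Then $S\le2\delta^{3/4}\le1/d$, so $r_n(y)\le(1+C/d)\rho_{v+n}(y)$ for $y\notin\tau$. Consequently $Q_r^i\le2Q^i$ for $i\le R$. Put $\eta(x)=\beta\,|\{y\in\tau:y\sim x\}|$. Split each loop in $Y$ at its first entrance into $\tau$. The part after that entrance weighs at most $\sum_{l=1}^Rb^lp_l\le C/d$ in total. Thus $Y\le(C/d)\sum_{i<R}Q^i\eta$, and Eq.~\eqref{eq:K} gives
\begin{equation}\label{eq:b}
\Delta\le C\theta^R\bar X+\frac Cd\sum_{l\ge0}\Big(1-\frac1R\Big)^lQ^l\eta .
\end{equation}

(c) Let $\tau=\emptyset$, and let $S_*=S(0,0)$ be the source in the empty background. Monotonicity of $Z$ gives $S(n,x)\le S_*Z_0/Z_n$. The weights of a walk telescope, so $\KK(Z_0/Z_n)\le(C/d)Z_0/Z_n$. Therefore
\begin{equation}\label{eq:c}
\Big|\sum_{j=1}^R(P^j-P_r^j)\delta_0\,(0,0)\Big|\le(\KK\Delta)(0,0)\le S_*/2 .
\end{equation}

\section{\label{sec:sym}Symmetric phase}

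Let $h=0$ and $k=0$, and suppose that $\gamma\ge\delta^{1/32}$ at all couplings in $[0,b]$. We bound $\bar X$ by a continuity argument, as is usual in the lace expansion \cite{slade}. Assume for the moment that $\bar X\le\delta^{-1/4}$.

A background can raise the weights $\rho$ near its support, but it lowers them on the support. We show that the second effect dominates by stopping the walk when it first hits the support, in the spirit of Khasminskii's lemma \cite{khas}.

Fix $v$, and start a walk at a site $y\notin\tau$. Write $\sm\psi=\sum_{j\ge0}Q^j\psi$, evaluated at this one-site walk. Then $\sm1\le\bar X$, and $H=\sm\eta$ is the total weight of first entrances into $\tau$. In Eq.~\eqref{eq:E}, the steps into $\tau$ have $rF\ge1-C\theta$ by Eqs.~\eqref{eq:rb} and \eqref{eq:F}. For the other steps we replace $r$ by $\rho$. This gives
\begin{equation}
F-QF\ge\gamma+(1-C\theta)\eta-|E|-2Q\Delta .
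\end{equation}
Apply $\sm\cdot$. The left side telescopes to at most $1+C\theta$. By Eq.~\eqref{eq:sumE}, $\sm{|E|}\le C\delta^{1/2}\le C\theta$. By Eq.~\eqref{eq:b}, $\sm{Q\Delta}\le C\delta^{1/2}+(CR/d)H$. Hence
\begin{equation}\label{eq:key}
\gamma\sm1+(1-C\theta)H\le1+C\theta .
\end{equation}
At every site of $\tau$ we have $\rho\le N/(N+2)$. Splitting walks at their first entrance into $\tau$ gives
\begin{equation}
\rho_v(y)X(v+y,y)\le\sm1+H\frac N{N+2}\bar X\le\frac2\gamma+(1+C\theta)\frac N{N+2}\bar X .
\end{equation}
The final bound holds trivially for $y\in\tau$ as well. Insert it into $X=1+PX$ and take the supremum over states. For small $\theta_0$ we have $b(1+C\theta)N/(N+2)\le(N+1)/(N+2)$, so
\begin{equation}\label{eq:X}
\bar X\le C/\gamma\le\tfrac12\delta^{-1/4}.
\end{equation}

This improves the assumption. On a fixed torus, $X(\sigma)$ is Lipschitz in $\beta$ uniformly in $\sigma$, so $\bar X$ is continuous. It equals $1$ at $\beta=0$. Thus Eq.~\eqref{eq:X} holds on all of $[0,b]$, for every $L$. From $PX=X-1\le(1-1/\bar X)X$ we get exponential decay,
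\begin{equation}\label{eq:decay}
\langle\phi^1_0\phi^1_x\rangle\le\bar X(1-1/\bar X)^{|x|}.
\end{equation}

Now take $\tau=\emptyset$ and any $k$. Equation \eqref{eq:E} becomes
\begin{equation}\label{eq:Ep}
F=\gamma(k)+P_kF+E',\qquad|E'|\le|E|+2P\Delta .
\end{equation}
Summing with $\sum_jP_k^j$ gives $F(\sigma_0)=\gamma(k)g(\sigma_0)+O(\delta\bar X^2)$, by Eqs.~\eqref{eq:sumE} and \eqref{eq:a}. Multiply by $\rho_0(0)$, and use Eqs.~\eqref{eq:delta} and \eqref{eq:a}. The result is
\begin{equation}\label{eq:green}
|\gamma(k)G(k)-1|\le C\delta^{1/2}.
\end{equation}

\section{\label{sec:brk}Broken phase}

Suppose now that $\gamma\le-\delta^{1/32}$, so that $b\ge1/2$ by Eq.~\eqref{eq:F}. We show that there is long-range order at $b'=b+\delta^{1/8}$, provided $b'\le1+2/d$. We first work in the field $h=\delta^{1/4}$, with $\tau=\emptyset$ and $k=0$, and write $m=m_0(0)$ and $\mu=\mu_0$.

\emph{Magnetization.} By Eq.~\eqref{eq:nu}, $\bar X\le C/h$. Put $z=1-|\gamma|/4$. Since $PF\le4$, Eq.~\eqref{eq:Ep} gives $F-zPF\le|E'|$. Sum this with $\sum_jz^jP^j$, and use Eqs.~\eqref{eq:sumE} and \eqref{eq:a} together with $P^jX\le X$:
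\begin{equation}
\tfrac12\le F(\sigma_0)\le C\delta\bar X^2+\frac{C\,hX(\sigma_0)}{|\gamma|}.
\end{equation}
Here $\delta\bar X^2\le C\delta^{1/2}$ and $hX(\sigma_0)=m/\rho_0(0)\le Cm$. Hence
\begin{equation}\label{eq:m}
m\ge c|\gamma|\ge c\,\delta^{1/32}.
\end{equation}

\emph{Source.} Put $u_j=\sum_yD^j(0,y)\mu(0,y)$. Separating the first step of one walk gives $u_0\le hm+bu_1$. Also $hm+bu_1=N\nu(0,0)\le NS_*$. So $u_0$ and $u_1$ are at most $CS_*$.

By Eq.~\eqref{eq:gap}, raising $n$ by one at the origin divides $Z_n$ by at most $4(1+n_0)$. Apply this to the pairs of walks in $\mu(y',y)$ with $y'\sim0$, and attach the origin to the start of the first walk. Then $\beta\sum_{y'\sim0}\mu(y',y)$ is at most four times the weight of pairs of walks from $0$ and $y$ in which one visit to the origin is marked. Cut the marked walk at that visit. The part before the cut, summed in the background of what remains, weighs at most $1+b\le3$, because $G_n\le1$. What remains is a pair of walks from $0$ and $y$, or from $0$ and $0$. Therefore
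\begin{equation}
\beta\sum_{y'\sim0}\mu(y',y)\le12\,[\mu(0,y)+\mu(0,0)].
\end{equation}
Averaging over $y$ with $D^j(0,y)$ gives $u_{j+1}\le C(u_j+u_0)$, and so $u_R\le C^RS_*$.

On the other hand, $R$ is even, so $\sum_yD^R(0,y)\langle\phi_0\cdot\phi_y\rangle=\langle|(D^{R/2}\phi)_0|^2\rangle\ge m^2$. Equation \eqref{eq:walk} then gives $u_R\ge m^2-Np_Rm/h\ge c\,\delta^{1/16}$. As $\delta^{1/32}=(C_1\theta)^{R/128}$, a small $\theta_0$ absorbs the factor $C^R$:
\begin{equation}\label{eq:Slow}
S_*(b,h)\ge\delta^{3/32}.
\end{equation}

\emph{Removal of the field.} Let $U=\langle\phi_0\cdot\phi_y\rangle$ for $y\sim0$, and let $W(b)=\sum_{j=1}^R(P_r^j\delta_0)(0,0)$. The function $W$ does not depend on $h$. It is analytic and bounded in $|b|\le B$, so $|W'|\le C$ on $[0,2]$. Since $A(0,0)=(bU+hm)/N$, Eqs.~\eqref{eq:A} and \eqref{eq:c} give, at every coupling and field,
\begin{equation}\label{eq:U}
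\tfrac12S_*\le\frac{bU+hm}N-W(b)\le2S_* .
\end{equation}
The pressure $L^{-d}\ln Z_0$ is convex in $b$ with derivative $U/2$, and the field changes it by at most $\sqrt Nh$. Comparing its increments between $b$ and $b'$ gives
\begin{equation}
U(b',0)\ge U(b,h)-\frac{Ch}{b'-b}=U(b,h)-C\delta^{1/8}.
\end{equation}
With Eqs.~\eqref{eq:Slow} and \eqref{eq:U}, it follows that
\begin{equation}\label{eq:S0}
S_*(b',0)\ge\tfrac14\delta^{3/32}-C\delta^{1/8}\ge\tfrac18\delta^{3/32}.
\end{equation}

At zero field $S_*$ consists of long loops only. Delete the first $R$ sites of each loop from the background, and then use Eqs.~\eqref{eq:ir} and \eqref{eq:irtail}. As $L\to\infty$,
\begin{equation}
S_*(b',0)\le2\sum_yD^{R+1}(0,y)\,G_0(y,0)\le2q_L+C\theta^R+o(1).
\end{equation}
Since $\theta^R\le\delta$, comparison with Eq.~\eqref{eq:S0} proves $\liminf_Lq_L>0$ at $b'$.

\section{\label{sec:res}Results}

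The 1PI approximation of order $M$ is $\Gamma^{(M)}(k)=\sum_{a<M}\Gamma_a(k)\beta^a$. The case $M=2$ is mean-field theory.

\medskip
\noindent\textbf{Theorem.} \emph{For every $N\ge1$ there is a constant $C$ with the following property. Let $2\le M\le d/C$ and $\epsilon=(CM/d)^{M/2}$. Then $\Gamma^{(M)}(0)$ has exactly one zero $b_M$ in $0\le b\le2$, and at $h=0$:}

\emph{(i) For $b\le b_M-\epsilon$, the susceptibility is bounded and correlations decay exponentially, uniformly in $L$. Moreover $|1/G(k)-\Gamma^{(M)}(k)|\le\epsilon$ for all $k$.}

\emph{(ii) For every $b\ge b_M+\epsilon$ there is long-range order.}

\medskip
\noindent\emph{Proof.} Take $R=128M$, so that $\delta^{1/32}=(C_1\theta)^M$. By Eq.~\eqref{eq:coef}, $|\gamma(k)-\Gamma^{(M)}(k)|\le4(2C_0\theta)^M$ for $0\le b\le2$. Choose $C$ so that $\theta\le\theta_0$ and both quantities are at most $\epsilon/8$. By Eq.~\eqref{eq:coef} and Cauchy's estimate, $\Gamma^{(M)}(0)$ equals $1-b+O(\theta^2)$ on $[0,2]$, with slope at most $-1/2$. So $b_M$ exists and is unique.

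For $b\le b_M-\epsilon$ we have $\gamma\ge3\epsilon/8\ge\delta^{1/32}$. Equations \eqref{eq:X}, \eqref{eq:decay} and \eqref{eq:green} give (i) as long as $b\le1+2/d$. There is long-range order at $b=1+1/d$, so $b_M-\epsilon<1+1/d$ and this restriction is void.

For (ii) it remains to treat couplings $b'$ with $b_M+\epsilon\le b'<1+1/d$. At $b=b'-\delta^{1/8}$ we have $\gamma\le-\epsilon/4\le-\delta^{1/32}$, and Sec.~\ref{sec:brk} applies. \hfill$\square$

\medskip
Let $T_\chi$ be the infimum of the temperatures above which $\chi$ is always bounded in $L$. Let $T_m$ be the supremum of those below which there is always long-range order, or zero if there are none. Since $\rho\le1$, we have $0\le T_m\le T_\chi\le2d$. For the Ising model both equal the usual critical temperature \cite{abf}. Below, $T_c$ stands for either one.

\medskip
\noindent\textbf{Corollary 1.} \emph{There are numbers $t_j(N)$ with $|t_j|\le C^jj!$ for which Eq.~\eqref{eq:borel} holds. Truncation at a suitable $n$ proportional to $d$ gives $T_c/2d$ with error at most $Ce^{-cd}$.}

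\medskip
\noindent\emph{Proof.} Put $s=1/2d$, so that $\Gamma^{(M)}(0)=1-b+\sum_{2\le a<M}s^a\Gamma_a(0)b^a$. By the remark after Eq.~\eqref{eq:lag}, $s^a\Gamma_a(0)$ is a polynomial in $s$ divisible by $s^{\lceil a/2\rceil}$. For complex $|s|\le1/2M$ it is at most $2(CM|s|)^{a/2}$. For $|s|\le c/M$, Rouch\'e's theorem gives a unique zero $b_M(s)$ in $|b-1|<1/2$, which is analytic in $s$.

Take $M=2n$. The terms of higher order change the equation by $O(s^n)$. So the first $n$ Taylor coefficients $t_0=1,t_1,\dots,t_{n-1}$ of $1/b_M(s)$ are the same for all $M\ge2n$. Cauchy's estimate gives $|t_j|\le C^jj!$, and it bounds the Taylor remainder of $1/b_{2n}$ by $4(2ns/c)^n$ for $s\le c/4n$. The theorem gives $|T_c/2d-1/b_{2n}|\le(Cns)^n$ for $ns$ small. Since $n^n\le e^nn!$, Eq.~\eqref{eq:borel} follows for $ns\le c'$, with a small constant $c'$.

For $ns>c'$ it follows from $0\le T_c/2d\le1$ and $j!\,s^j\le n!\,s^n(e/ns)^{n-j}$ for $j<n$. Finally, choose $n$ near $2d/(eC)$ in Eq.~\eqref{eq:borel}. \hfill$\square$

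\medskip
The critical point can also be obtained from low-dimensional lattices far above their own critical temperatures.

\medskip
\noindent\textbf{Corollary 2.} \emph{Let $K\ge1$ and $d\ge CK$. Let $\chi_J(\beta)$ be the susceptibility of the infinite $J$-dimensional lattice, with $\chi_0=1$. Extrapolate $1/\chi_J(\beta)$ from $J=0,\dots,K$ to $J=d$ by a polynomial of degree $K$ in $J$. The resulting function has a zero in $0\le b\le2$, and every such zero is within $(CK/d)^{K+1}$ of $2d/T_c$.}

\medskip
\noindent\emph{Proof.} The extrapolation reproduces $\Gamma_a(0)$ exactly for $a\le2K+1$, by the degree bound. For $J\le K$ and $\beta\le1/d$, the series of $1/\chi_J$ converges, with terms at most $2(16K/d)^a$. Extrapolation multiplies these bounds by at most $(4ed/K)^K$. So the function differs from $\Gamma^{(2K+2)}(0)$ by at most $(CK/d)^{K+2}$. Apply the theorem with $M=2K+2$, together with the slope bound in its proof. \hfill$\square$

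\medskip
The $t_j$ are the coefficients found by solving $1/\chi=0$ order by order in $1/d$. For the Ising model they are \cite{fg,bp}
\begin{equation}\label{eq:series}
\frac{T_c}{2d}\sim1-s-\frac43s^2-\frac{13}3s^3-\frac{979}{45}s^4-\frac{2009}{15}s^5-\cdots,
\end{equation}
and for general $N$ they were computed to fifth order in Ref.~\cite{gf}. On the square lattice the smallest displayed term is the one in $s^3$. Stopping there gives $T_c\approx115/48=2.396$, which Table~\ref{tab:tc} compares with the methods considered in Ref.~\cite{liu}. This value is only an illustration. It comes from the known series, and our constants do not certify it at $d=2$.

\begin{table}[h]
\caption{\label{tab:tc}$T_c$ of the square-lattice Ising model. The first six entries are quoted from Ref.~\cite{liu}.}
\begin{tabular}{c|c|c|c|c|c|c}
\hline\hline
Exact & BPW & SMF & SCCF & 1PI & 2PI & Eq.~\eqref{eq:series} through $s^3$\\
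\hline
2.269 & 2.885 & 2.142 & 2.595 & 2.4606 & 2.4390 & 2.396\\
\hline\hline
\end{tabular}
\end{table}

\section{\label{sec:con}Conclusion}

We have shown that the gapless point of the truncated 1PI vertex locates the transition of the Ising, XY, Heisenberg and all other $O(N)$ models, with relative error at most $(CM/d)^{M/2}$ at order $M$. The same bound holds for the inverse Green function on the symmetric side of the window. The best order is exponentially accurate in $d$, and the $1/d$ expansion of $T_c$ satisfies factorial remainder bounds.

The constants are not optimized, so we obtain no new numerical bound in two or three dimensions. In the broken phase we prove long-range order, but we do not approximate the magnetization or the Green function. The bounds give the Borel transform of the series a positive radius of convergence. They do not decide whether its Borel sum equals $T_c$.

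\end{document}
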